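\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\no{\noindent}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Global well-posedness for nonlinear plate equations\\
with bounded non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\no We prove that the nonlinear plate equation $\partial_t^2u+\Delta^2u+u^p=0$ on $\R^d$ has a unique global smooth solution for all initial data which are bounded together with their derivatives. The power $p$ is any odd integer with $(d-2)p\le d+2$. This covers every odd power in the plane, the quintic equation in dimension three, and the cubic equation in dimension four. No decay, smallness, periodicity or arithmetic condition is imposed. The result holds in the modulation space $M^{\infty,1}$ at the regularity of the energy, and for systems with a coercive polynomial potential. As an application, we obtain global solutions for all smooth quasi-periodic data.
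\end{abstract}

\section{Introduction}

For a defocusing Hamiltonian equation, global existence usually follows from the conservation of energy. This is the case for the nonlinear plate (or beam) equation
\begin{equation}\label{plate}
 \partial_t^2u+\Delta^2u+u^p=0\quad\mbox{on }\R\times\R^d,
\end{equation}
with $p$ odd, $d\le4$ and data in $H^2\times L^2$. See Levandosky \cite{Lev} and Pausader \cite{Pau} for the finite energy theory. However, a superposition of plane waves, or any other profile which does not settle down at infinity, has infinite energy. This is harmless for the wave equation, by finite speed of propagation. For \eqref{plate}, as for the Schr\"odinger equation, a wave of frequency $\xi$ has speed $2|\xi|$. Energy may therefore gather at one point, create higher frequencies, and then gather faster from further away. The question is whether this loop can produce a singularity in finite time from smooth bounded data.

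\no This question has mostly been studied for the nonlinear Schr\"odinger (NLS) and Korteweg--de Vries (KdV) equations on the line.

\no - Oh \cite{Oh1,Oh2} solved NLS locally in time for a class of almost periodic data, and globally for a class of limit periodic data. Dodson, Soffer \& Spencer \cite{DSS} considered general bounded data. They obtained local solutions for analytic data, and global ones on the lattice or with a regularized nonlinearity.

\no - For KdV, Damanik \& Goldstein \cite{DG} obtained global solutions for small analytic quasi-periodic data with Diophantine frequencies. Chapouto, Killip \& Vi\c{s}an \cite{CKV} proved that bounded solutions are unique. They point to the piling up of the infinite conserved quantities as the basic obstacle to existence.

\no - The strongest results to date are due to Kotani, Wang, Xu \& Zhang \cite{KWXZ} and to Klaus \cite{Kla}. The former prove global well-posedness of the one-dimensional cubic NLS for data with five derivatives in the modulation space $M^{\infty,1}(\R)$. The latter reaches $M^{\infty,1}(\R)$ itself in the defocusing case. Both proofs rest on complete integrability.

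\no We settle the question for \eqref{plate} in the range
\begin{equation}\label{range}
 (d-2)p\le d+2 .
\end{equation}
Theorems \ref{thm:sub} and \ref{thm:crit} state that the Cauchy problem is globally well-posed whenever $u(0)$, $\Delta u(0)$ and $\partial_tu(0)$ belong to $M^{\infty,1}(\R^d)$. This class contains all data with sufficiently many bounded derivatives. We know of no published result of this kind for a non-integrable equation with infinite speed of propagation and a local superlinear nonlinearity, in any dimension.

\no The proof closes the loop described above by means of two estimates. Suppose that the averages of the energy density over all cubes of side $R$ are bounded.
\begin{itemize}
\item We apply Duhamel's formula only above a frequency $N$, regarding the low frequencies as given. If $N$ is large enough in terms of $R$, the resulting tree expansion converges in averaged norms. Consequently the energy travels at speed at most $N\log N$.
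\item If the energy has travelled less than $R$, its averages at scale $R$ are still bounded.
\end{itemize}
When the inequality \eqref{range} is strict, $N$ may be taken smaller than $R$ by a power, and the two estimates close on any time interval. This is the content of Section \ref{sect:sub}, which builds on the linear estimates of Section \ref{sect:lin}. In the case of equality, treated in Section \ref{sect:crit}, $N$ is comparable to $R$, and we let $R$ grow according to $\dot R\simeq R\log R$. This equation only just fails to explode, so we must also remove a logarithmic divergence from the dispersive estimate. Section \ref{sect:examples} contains the applications.

\no Several tools are taken from earlier work. The control of a Duhamel tree expansion by a scalar majorant is used by Le Jan \& Sznitman \cite{LJS} in Fourier variables, and by Henry-Labord\`ere \& Touzi \cite{HLT} for higher order equations with bounded data on short time intervals. Exponential frequency weights are used by Foias \& Temam \cite{FT}, and dispersive estimates on frequency cubes by Wang \& Hudzik \cite{WH}. Local energy estimates on a region whose size is governed by the largest speed go back to the theory of infinite particle systems, see Fritz \& Dobrushin \cite{FD}. Removing the free evolution from the energy is a standard device, see e.g.\ Burq \& Tzvetkov \cite{BT}.

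\no We do not know whether \eqref{range} is optimal, see Remark \ref{rem:exponent}. Also, our argument uses the two derivatives gained by the Green function of the plate equation, and it does not apply to NLS.

\section{Green function estimates for the linear Cauchy problem}\label{sect:lin}

\subsection{The Cauchy problem and the function spaces}

Let $b\in\R$ and $A:=\Delta-b$. For $u$ with values in $\R^n$, we consider
\begin{equation}\label{IVP}
 \partial_t^2u+A^2u+f(u)=0\ \mbox{ on }\R\times\R^d,\qquad
 u(0)=u_0,\quad\partial_tu(0)=u_1 .
\end{equation}
The following condition is in force throughout the paper.

\begin{Assumption}\label{hyp:F}
$f=\nabla F$, where $F$ is a real polynomial on $\R^n$ of even degree $r=p+1\ge4$, and $F(z)\ge c(1+|z|)^r$ for some $c>0$.
\end{Assumption}

\no Since a constant may be added to $F$, this only restricts its leading part. We set
\[
 \theta:=d\Big(\frac12-\frac1r\Big),
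\]
so that \eqref{range} reads $\theta\le1$. Thus $\theta<1$ if $d\le2$ or $(d,p)=(3,3)$, and $\theta=1$ if $(d,p)=(3,5)$ or $(4,3)$. By time reversal, it suffices to treat $t\ge0$. Constants denoted by $C$, or implied by $\lesssim$, depend only on $d,n,b,F$ and on the exponents of the norms involved.

\no Fix a real even $\varphi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\Z^d}\varphi(\cdot-k)=1$. With $D:=-i\nabla$ and $\jb k:=1+|k|$, we define for $N\ge1$ and $m\ge0$
\[
 \square^N_k:=\varphi(D/N-k),\qquad
 \|g\|_{X^m}:=\sum_{l\in\Z^d}\jb l^m\|\square^1_lg\|_\infty .
\]
The Banach space $X^m$ is the modulation space $M^{\infty,1}_m$. For integer $m$ we have $C_b^{m+d+1}\subset X^m\subset C_b^m$, so that $\bigcap_mX^m=C_b^\infty$. The kernels of the $\square^N_k$ are bounded in $L^1$ uniformly in $N$ and $k$. By inspection of the Fourier supports,
\begin{align}
 \|gh\|_{X^m}&\lesssim\|g\|_{X^m}\|h\|_{X^0}+\|g\|_{X^0}\|h\|_{X^m},\label{algebra}\\
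 \|g\|_{X^2}&\lesssim N^{d+2}\sum_k\jb k^2\|\square^N_kg\|_\infty .\label{coarse}
\end{align}
We also use the averaged norms
\[
 \|g\|_{q,R}:=\sup_{y\in\R^d}\Big(R^{-d}\int_{y+[0,R]^d}|g|^q\,dx\Big)^{1/q},
 \qquad\|g\|_{\infty,R}:=\|g\|_\infty .
\]
They satisfy H\"older's inequality and are nondecreasing in $q$. They are translation invariant, so that $\|G*g\|_{q,R}\le\|G\|_{L^1}\|g\|_{q,R}$. Covering a large cube by smaller ones, we see that
\begin{equation}\label{scales}
 \|g\|_{q,R'}\le2^d\|g\|_{q,R}\quad\mbox{for }R'\ge R .
\end{equation}

\subsection{The Green function on a frequency cube}

The next estimates are uniform in $k$. Indeed, the waves in one frequency cube may be very fast, but they travel together, and our norms do not see their common translation.

\begin{Lemma}\label{lem:Green}
Let $g$ be bounded, $N\ge1$ and $t\in\R$.

\no{\rm(i)} Let $1\le q<2$, with conjugate exponent $q'$, and $\theta_q:=d(\frac1q-\frac12)$. If $R\ge\max(1,N|t|)$, then
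\[
 \|e^{itA}\square_k^Ng\|_{q',R}\lesssim
 R^{2\theta_q}\big(|t|+N^{-2}\big)^{-\theta_q}\|\square^N_kg\|_{q,R},\quad k\in\Z^d .
\]
{\rm(ii)} $\|e^{itA}\square^1_lg\|_\infty\lesssim(1+|t|)^{d/2}\|\square^1_lg\|_\infty$ for all $l\in\Z^d$.

\no{\rm(iii)} There is a constant $k_0>2p+8\sqrt d$ such that, for $|k|\ge k_0$, $1\le q\le\infty$ and $R>0$,
\[
 \|A^{-1}\square^N_kg\|_{q,R}\lesssim(N|k|)^{-2}\|\square^N_kg\|_{q,R}.
\]
\end{Lemma}

\begin{proof}
Let $\tilde\varphi\in C_c^\infty((-2,2)^d)$ be equal to $1$ on the support of $\varphi$, and let $G$ be the kernel of $P:=e^{itA}\tilde\varphi(D/N-k)$.

Consider first $N=1$ and $k=0$. The dispersive estimate for $e^{it\Delta}$ gives $|G|\lesssim(1+|t|)^{-d/2}$. For $|x|\ge C(1+|t|)$ the phase is not stationary, and $|G(x)|\le C_L|x|^{-L}$ for every $L$. By scaling and Galilean invariance, we deduce in the general case that
\[
 |G(x)|\le C_L\big(|t|+N^{-2}\big)^{-d/2}
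 \Big(1+\frac{|x-2Ntk|}{N|t|+N^{-1}}\Big)^{-L}.
\]
Integrating this bound with $N=1$ proves (ii).

Under the conditions of (i), we have $N|t|+N^{-1}\le2R$. Let $Q$ be a cube of side $R$, and tile $\R^d$ by $Q_j:=Q-2Ntk+Rj$, $j\in\Z^d$. The operator $1_QP1_{Q_j}$ has norm at most $C$ on $L^2$, and norm at most $C_L(|t|+N^{-2})^{-d/2}\jb j^{-L}$ from $L^1$ to $L^\infty$. By the Riesz--Thorin theorem, with $L$ large,
\[
 \|1_QP1_{Q_j}\|_{L^q\to L^{q'}}\lesssim\big(|t|+N^{-2}\big)^{-\theta_q}\jb j^{-d-1}.
\]
We apply this to $\square_k^Ng$ and sum over $j$. The normalization of the averages contributes the factor $R^{d/q-d/q'}=R^{2\theta_q}$, and (i) follows.

Finally, for $|k|$ large, the functions $\xi\mapsto|k|^2\tilde\varphi(\xi)\big(|\xi+k|^2+bN^{-2}\big)^{-1}$ form a bounded subset of $C_c^\infty$. Hence the kernel of $A^{-1}\tilde\varphi(D/N-k)$ has $L^1$ norm at most $C(N|k|)^{-2}$, which proves (iii).
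\end{proof}

\no Notice that $r'=r/p$ and $\theta_{r'}=\theta$.

\subsection{Duhamel's formula and local solutions}

Set $\psi:=\partial_tu+iAu$ and $\psi_0:=u_1+iAu_0$. Then \eqref{IVP} becomes $\partial_t\psi=iA\psi-f(u)$, or in integral form
\begin{equation}\label{Duhamel}
 u(t)=u_0+\int_0^t\Re\psi(s)\,ds,\qquad\psi=\zeta+\eta,
\end{equation}
where
\[
 \zeta(t):=e^{itA}\psi_0\quad\mbox{and}\quad
 \eta(t):=-\int_0^te^{i(t-s)A}f(u(s))\,ds .
\]
The local theory is the usual one in modulation spaces, see B\'enyi \& Okoudjou \cite{BO}. We include the short argument.

\begin{Proposition}\label{prop:local}
For $(u_0,u_1)\in X^2\times X^0$, the problem \eqref{IVP} has a unique maximal solution with $(u,\partial_tu)\in C([0,T^*);X^2\times X^0)$. It satisfies \eqref{Duhamel}, and $\eta\in C([0,T^*);X^2)\cap C^1([0,T^*);X^0)$. If $T^*<\infty$, then $\|\eta(t)\|_{X^0}$ is unbounded on $[0,T^*)$. If the data belong to $X^{m+2}\times X^m$, then $(u,\partial_tu)$ is continuous with values in this space on the whole of $[0,T^*)$.
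\end{Proposition}

\begin{proof}
By Lemma \ref{lem:Green} (ii) and dominated convergence, $e^{itA}$ is a strongly continuous group on $X^m$. By \eqref{algebra}, $f$ is Lipschitz on bounded subsets of $X^m$. Hence \eqref{Duhamel} has a unique maximal solution $(u,\psi)$ in $X^0\times X^0$, which continues as long as it is bounded.

We have $\partial_t(\Im\psi-Au)=0$, so that $Au=\Im\psi$ and $u$ solves \eqref{IVP}. Lemma \ref{lem:Green} (iii) gives $\|u\|_{X^{m+2}}\lesssim\|u\|_{X^0}+\|\psi\|_{X^m}$. In particular $u$ and $f(u)$ are continuous in $X^2$, which yields the regularity of $\eta$. Conversely, any solution in the stated class satisfies \eqref{Duhamel}, as one sees by applying $\square_l^1$, after which $A$ acts as a bounded operator. The last claim follows from the bound $\|f(u)\|_{X^m}\lesssim(1+\|u\|_{X^0})^{p-1}(1+\|u\|_{X^m})$ and Gronwall's lemma.
\end{proof}

\no We work with the energy density
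\[
 e:=\tfrac12|\eta|^2+F(u).
\]
Since $\partial_t\eta=iA\eta-f(u)$ and $\partial_tu=\Re\eta+\Re\zeta$, it satisfies in the classical sense
\begin{equation}\label{conservation}
 \partial_te+\operatorname{div}\Im(\bar\eta\cdot\nabla\eta)=f(u)\cdot\Re\zeta .
\end{equation}
The flux contains one more derivative than $e$ controls. Our main task is to bound this derivative.

\section{A first class of nonlinearities: the subcritical case}\label{sect:sub}

Let $u$ be the maximal solution, and assume $\theta\le1$. In this section, the strict inequality $\theta<1$ is only needed in Lemma \ref{lem:branch} and Theorem \ref{thm:sub}.

\subsection{The branching inequality}

Consider an interval $I=[t_0,t_1]\subset[0,T^*)$ of length $\tau$, together with parameters $E\ge1$, $N\ge2$, $R\ge1$ and $\eps\in(0,1]$.

\begin{Assumption}\label{hyp:window}
{\rm(i)} $\|e(t)\|_{1,R}\le E$ for all $t\in I$, and $(1+t_1)^{d/2}\|\psi_0\|_{X^0}\le E$;

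\no{\rm(ii)} $(1+\tau)^{d/2}\|\eta(t_0)\|_{X^2}\le N$;

\no{\rm(iii)} $R\ge N\tau$ and $R^{2\theta}\tau^{1-\theta}\le\eps N^2$, with the convention $\tau^0=1$.
\end{Assumption}

\no We abbreviate $\square_k:=\square_k^N$, and we write $Y\lesssim_EZ$ for $Y\le CE^CZ$. Condition (i) implies that
\begin{equation}\label{energybounds}
 \|u(t)\|_{r,R}+\|\eta(t)\|_{2,R}+\|Au(t)\|_{2,R}\lesssim_E1,\quad t\in I .
\end{equation}
We restart Duhamel's formula at $t_0$ by writing $\eta=\eta^0+h$, with
\[
 \eta^0(t):=e^{i(t-t_0)A}\eta(t_0),\qquad
 h(t):=-\int_0^{t-t_0}e^{isA}f(u(t-s))\,ds .
\]
Since $Au=\Im\psi$, we obtain for $|k|\ge k_0$
\begin{equation}\label{Duhamelk}
 \square_ku(t)=A^{-1}\square_k\Im(\zeta+\eta^0)(t)
 -\int_0^{t-t_0}A^{-1}\sin(sA)\,\square_kf(u(t-s))\,ds .
\end{equation}
The three functions appearing in this formula are measured by
\begin{gather*}
 a_k(t):=\sup_{[t_0,t]}\|\square_ku\|_{r,R},\qquad
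 c_k(t):=\sup_{[t_0,t]}\|\square_kf(u)\|_{r',R},\\
 \ell_k:=\sup_I\|\square_k\Im(\zeta+\eta^0)\|_\infty .
\end{gather*}
For each $l$, the product $\square_k\square^1_l$ vanishes except for a bounded number of $k$. If it does not vanish and $|k|\ge k_0$, then $\jb l\gtrsim N$. Therefore Lemma \ref{lem:Green} (ii) provides
\begin{equation}\label{leaves}
 \sum_{|k|\ge k_0}\ell_k\lesssim
 (1+t_1)^{d/2}\|\psi_0\|_{X^0}+N^{-2}(1+\tau)^{d/2}\|\eta(t_0)\|_{X^2}\lesssim E .
\end{equation}

\begin{Lemma}\label{lem:branch}
Let $\theta<1$, and let Assumption \ref{hyp:window} hold. Then, for $t\in I$ and $|k|\ge k_0$,
\begin{equation}\label{branch}
 a_k(t)\lesssim_E(N|k|)^{-2}\ell_k+\eps\,c_k(t)+e^{-2|k|}.
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:Green} (i) with $q=r'$, and (iii), the norm $\|\cdot\|_{r,R}$ of the integral in \eqref{Duhamelk} is at most
\[
 CN^{-2}R^{2\theta}\int_0^\tau s^{-\theta}ds\;c_k(t)\lesssim\eps\,c_k(t).\qedhere
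\]
\end{proof}

\no The last term in \eqref{branch} is only needed in Section \ref{sect:crit}.

\no Iterating \eqref{Duhamelk} expands $u$ over trees whose leaves are low frequency pieces of $u$, or free waves. A tree with $j$ branchings and only low frequency leaves has size of order $(C\eps)^j$ and frequency at most $CjN$. One therefore expects $a_k$ to decay exponentially, until it reaches the level of the free waves. We prove this by a scalar majorant with the capped weights
\[
 w_k:=\jb k^2\min\big(e^{|k|},N^2\big),\quad\mbox{which satisfy}\quad w_{k+l}\le w_kw_l .
\]

\begin{Proposition}\label{prop:speed}
There is a number $K\ge2$ of the form $K=CE^C$ with the following property. Let Assumption \ref{hyp:window} hold with $\eps=K^{-2}$, and suppose that \eqref{branch} holds. Then, for all $t\in I$,
\[
 \|\nabla\eta(t)\|_{2,R}\le KN\log N
 \quad\mbox{and}\quad
 \|\eta(t)\|_{X^2}\le K(NR)^{2d+2}.
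\]
\end{Proposition}

\begin{proof}
{\bf1.} We first bound $S(t):=\sum_kw_ka_k(t)$. By \eqref{Duhamel} and Lemma \ref{lem:Green} (ii), the series $\sum_l\sup_I\|\square^1_l\psi\|_\infty$ converges. Hence so does $\sum_l\jb l^2\sup_I\|\square^1_lu\|_\infty$. By dominated convergence, $S$ is finite and continuous on $I$.

Consider a monomial of $f$ of degree $j$, $1\le j\le p$, and expand each factor as $\sum_k\square_ku$. The product of the pieces with indices $k_1,\ldots,k_j$ is annihilated by $\square_k$ unless $|k-k_1-\dots-k_j|\le(p+1)\sqrt d$, and in this case $w_k\lesssim w_{k_1}\cdots w_{k_j}$. Since $r'\le r/j$, H\"older's inequality bounds the norm $\|\cdot\|_{r',R}$ of this product by $a_{k_1}\cdots a_{k_j}$. The constant term of $f$ only contributes to $k=0$. Therefore
\begin{equation}\label{product}
 \sum_kw_kc_k(t)\lesssim(1+S(t))^p .
\end{equation}
For $|k|<k_0$, we have $w_ka_k\lesssim_E1$ by \eqref{energybounds}. For $|k|\ge k_0$, we multiply \eqref{branch} by $w_k$ and sum, using \eqref{leaves}, \eqref{product}, $w_k\lesssim(N|k|)^2$ and $\sum_kw_ke^{-2|k|}\lesssim1$. This yields
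\[
 S(t)\le K_1+\eps K_1(1+S(t))^p,\quad t\in I,
\]
for some $K_1=CE^C$. As the integral in \eqref{Duhamelk} vanishes at $t_0$, we may also assume $S(t_0)\le K_1$. If $K^2>K_1(2+K_1)^p$, then $S$ cannot take the value $K_1+1$. Hence $S\le K_1+1$ on $I$, and
\begin{equation}\label{sources}
 \sum_kw_kc_k\lesssim_E1,\quad\mbox{where }c_k:=c_k(t_1).
\end{equation}

\no{\bf2.} We next bound the gradient. By Lemma \ref{lem:Green} (i),
\[
 \|\square_kh\|_{2,R}\le\|\square_kh\|_{r,R}
 \lesssim R^{2\theta}\int_0^\tau(s+N^{-2})^{-\theta}ds\;c_k
 \lesssim N^2(\log N)\,c_k .
\]
Here we used Assumption \ref{hyp:window} (iii), which for $\theta=1$ gives $R\le N$ and $\tau\le1$.

Let $\Lambda:=2\log N$, so that $w_k=N^2\jb k^2$ for $|k|\ge\Lambda$. Let $\Pi$ be a smooth Fourier cutoff to $|\xi|\le CN\Lambda$, with $\Pi\square_k=\square_k$ for $|k|<\Lambda$. We write
\[
 \nabla\eta=\nabla\Pi\eta+(1-\Pi)\nabla\eta^0+\sum_{|k|\ge\Lambda}(1-\Pi)\nabla\square_kh .
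\]
By \eqref{energybounds}, $\|\nabla\Pi\eta\|_{2,R}\lesssim_EN\Lambda$. The second term is bounded by $C\|\eta^0\|_{X^2}\lesssim N$. By \eqref{sources}, the norm $\|\cdot\|_{2,R}$ of the third term is at most
\[
 C\sum_{|k|\ge\Lambda}N\jb k\,N^2(\log N)\,c_k
 \lesssim N\log N\sum_kw_kc_k\lesssim_EN\log N .
\]

\no{\bf3.} Lemma \ref{lem:Green} (i) with $q=1$ gives $\|\square_kh\|_\infty\lesssim\tau R^dN^dc_k$, and $\tau\le R$. Since $w_k\ge\jb k^2$, it follows from \eqref{coarse} and \eqref{sources} that $\|h\|_{X^2}\lesssim_E(NR)^{2d+2}$. We add $\|\eta^0\|_{X^2}\lesssim N$. None of the implied constants depends on $K$, so the proof is completed by taking $K$ large enough.
\end{proof}

\subsection{Global existence}

Fix a horizon $T\ge1$, and set $M:=2+T+\|u_0\|_{X^2}+\|u_1\|_{X^0}$.

\begin{Lemma}\label{lem:energy}
There is a number $E\ge1$ of the form $E=CM^C$ such that $\|e(0)\|_\infty\le E/2$, $(1+T)^{d/2}\|\psi_0\|_{X^0}\le E$, and the following holds for all $R\ge1$ and $t\in[0,T]\cap[0,T^*)$. If
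\[
 \sup_{[0,t]}\|e\|_{1,R}\le E
 \quad\mbox{and}\quad
 \int_0^t\|\nabla\eta(s)\|_{2,R}\,ds\le R,
\]
then $\sup_{[0,t]}\|e\|_{1,R}\le E/2$.
\end{Lemma}

\begin{proof}
Let $\gamma(x):=R^{-d}e^{-|x-y|/R}$. Then $|\nabla\gamma|\le\gamma/R$, and for $g\ge0$,
\[
 R^{-d}\int_{y+[0,R]^d}g\,dx\lesssim\int\gamma g\,dx\lesssim\|g\|_{1,R}.
\]
We integrate \eqref{conservation} against $\gamma$. On $[0,t]$ we have $\|\eta\|_{2,R}\le(2E)^{1/2}$, $\|f(u)\|_{1,R}\lesssim E^{p/r}$ and $\|\zeta\|_\infty\lesssim M^{1+d/2}$. Also $e(0)=F(u_0)\lesssim M^r$. Taking the supremum over $y$, we get
\[
 \sup_{[0,t]}\|e\|_{1,R}\le C\big(M^r+E^{1/2}+M^{2+d/2}E^{p/r}\big).
\]
Since $p<r$, the right-hand side is at most $E/2$ for a suitable $E=CM^C$.
\end{proof}

\no From now on, $E$ is given by this lemma, and $K$ by Proposition \ref{prop:speed}. Both are bounded by $CM^C$.

\begin{Theorem}\label{thm:sub}
Let Assumption \ref{hyp:F} hold with $(d-2)p<d+2$. Then, for all $(u_0,u_1)\in X^2\times X^0$, the Cauchy problem \eqref{IVP} has a unique solution with $(u,\partial_tu)\in C(\R;X^2\times X^0)$, and
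\[
 \sup_{|t|\le T}\big(\|u(t)\|_{X^2}+\|\partial_tu(t)\|_{X^0}\big)\le CM^C
 \quad\mbox{for all }T\ge1 .
\]
The solution map is Lipschitz on bounded sets of data and bounded time intervals. If $u_0,u_1\in C_b^\infty$, then $u\in C^\infty(\R;C_b^\infty)$.
\end{Theorem}

\begin{proof}
Set $R:=KTN\log N$, so that $R\ge NT$. Since $\theta<1$, we may choose $N$, with $2\le N\le CM^C$, such that $R^{2\theta}T^{1-\theta}\le K^{-2}N^2$.

Let $t\in[0,T]\cap[0,T^*)$ be such that $\|e\|_{1,R}\le E$ on $[0,t]$. As $\eta(0)=0$, Assumption \ref{hyp:window} holds on $I=[0,t]$ with $\eps=K^{-2}$. By Lemma \ref{lem:branch} and Proposition \ref{prop:speed},
\[
 \int_0^t\|\nabla\eta\|_{2,R}\,ds\le KTN\log N=R .
\]
Lemma \ref{lem:energy} then improves the bound on $e$ to $E/2$. By continuity, it holds on all of $[0,T]\cap[0,T^*)$, and Proposition \ref{prop:speed} gives $\|\eta\|_{X^2}\le K(NR)^{2d+2}\le CM^C$ there.

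It follows from Proposition \ref{prop:local} that $T^*>T$, and \eqref{Duhamel} yields the stated bound. The Lipschitz dependence follows from this bound, \eqref{algebra} and Gronwall's lemma. Smoothness in space follows from Proposition \ref{prop:local}, and smoothness in time from the equation.
\end{proof}

\section{Further nonlinearities: the critical case}\label{sect:crit}

We now assume $\theta=1$, that is, $(d,p)=(3,5)$ or $(4,3)$. The time integral in the proof of Lemma \ref{lem:branch} is then of order $\log N$. Accepting this loss would lead to the explosive law $\dot R\simeq R(\log R)^{3/2}$. We remove it by treating separately the sources which lie far in the past. At high frequency, these satisfy a better estimate in a lower Lebesgue norm, for which the dispersive decay is integrable.

\begin{Lemma}\label{lem:branchcrit}
Let $\theta=1$, and let Assumption \ref{hyp:window} hold. Then \eqref{branch} holds for $t\in I$ and $|k|\ge k_0$.
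\end{Lemma}

\begin{proof}
We have $\frac1r=\frac12-\frac1d$ and $R^2\le\eps N^2\le N^2$. Define $q$ by
\[
 \frac1q=\frac12+\frac3{2d},
\]
so that $q=1$ for $d=3$, $q=8/7$ for $d=4$, and $\theta_q=3/2$.

\no{\bf1.} We first show that
\begin{equation}\label{Lq}
 \|\square_kf(u)\|_{q,R}\lesssim_EN^{-1}\quad\mbox{on }I,\mbox{ for }|k|\ge k_0 .
\end{equation}
Let $\chi$ be a real even smooth function, supported in the unit ball and equal to $1$ near the origin. Set $v:=\chi(D/N)u$. The symbol $(1-\chi(\xi))|\xi|^{-2}$ has an integrable kernel, as one sees by a dyadic decomposition. Hence \eqref{energybounds} gives
\[
 \|u-v\|_{2,R}\lesssim N^{-2}\|\Delta u\|_{2,R}\lesssim_EN^{-2},
 \qquad\|u\|_{r,R}+\|v\|_{r,R}\lesssim_E1 .
\]
By H\"older's inequality, $\|u-v\|_{\sigma,R}\lesssim_EN^{-1}$, where $\frac1\sigma=\frac12(\frac12+\frac1r)=\frac12-\frac1{2d}$. Now
\[
 |f(u)-f(v)|\lesssim(1+|u|+|v|)^{p-1}|u-v|
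 \quad\mbox{and}\quad
 \frac{p-1}r+\frac1\sigma=\frac2d+\frac1\sigma=\frac1q .
\]
Thus $\|f(u)-f(v)\|_{q,R}\lesssim_EN^{-1}$. The spectrum of $f(v)$ lies in $\{|\xi|\le pN\}$, so that $\square_kf(v)=0$ for $|k|\ge k_0$. This proves \eqref{Lq}.

\no{\bf2.} Fix $t\in I$ and $|k|\ge k_0$, and set $s_k:=e^{6|k|}N^{-2}$. We write $\square_ku(t)=Y+Z$, where $Z$ is the contribution of $\{s>s_k\}$ to the integral term in \eqref{Duhamelk}. In particular $Z=0$ if $t-t_0\le s_k$. By Lemma \ref{lem:Green} with the exponent $r'$,
\[
 \|Y\|_{r,R}\lesssim\frac{\ell_k}{(N|k|)^2}
 +\frac{R^2}{(N|k|)^2}\log\big(1+e^{6|k|}\big)\,c_k(t)
 \lesssim\frac{\ell_k}{(N|k|)^2}+\eps\,c_k(t).
\]
By Lemma \ref{lem:Green} with the exponent $q$, together with \eqref{Lq},
\[
 \|Z\|_{q',R}\lesssim_EN^{-2}R^3N^{-1}\int_{s_k}^\infty s^{-3/2}ds\lesssim Ne^{-3|k|}.
\]
Moreover, $\|\square_ku\|_{2,R}\lesssim_EN^{-2}$ by Lemma \ref{lem:Green} (iii) and \eqref{energybounds}. Distinguishing the cases $|\square_ku|>2|Z|$ and $|\square_ku|\le2|Z|$, we have pointwise
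\[
 |\square_ku|\le2|Y|+(2|Z|)^{2/3}|\square_ku|^{1/3}.
\]
Since $\frac2{3q'}+\frac16=\frac1r$, H\"older's inequality bounds the norm $\|\cdot\|_{r,R}$ of the last term by
\[
 CE^C\big(Ne^{-3|k|}\big)^{2/3}\big(N^{-2}\big)^{1/3}=CE^Ce^{-2|k|}.
\]
As $c_k$ is nondecreasing, \eqref{branch} follows by taking the supremum over time.
\end{proof}

\begin{Theorem}\label{thm:crit}
Let Assumption \ref{hyp:F} hold with $(d-2)p=d+2$. Then all conclusions of Theorem \ref{thm:sub} hold, with the bound $CM^C$ replaced by $\exp\exp(CM^C)$.
\end{Theorem}

\begin{proof}
We let the frequency threshold and the averaging scale increase in time. Set $\delta:=1/K$, $\mu:=2^dK^2$, and
\[
 N(t):=(2^dK)^{\exp(\mu t)},\qquad R(t):=\delta N(t)\ge1 .
\]
Then $\dot N=\mu N\log N$. Since $\exp(\mu\delta)=\exp(2^dK)\ge4d+5$, we also have
\begin{equation}\label{growth}
 N(t-\delta)^{4d+5}\le N(t)\quad\mbox{for }t\ge\delta .
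\end{equation}
Let $T'\in[0,T]\cap[0,T^*)$ be such that
\begin{equation}\label{bootstrap}
 \|e(s)\|_{1,R(t)}\le E\quad\mbox{for all }0\le s\le t\le T'.
\end{equation}
This holds for $T'=0$.

\no{\bf1.} We claim that, for all $t\le T'$,
\begin{equation}\label{claim}
 \|\nabla\eta(t)\|_{2,R(t)}\le KN(t)\log N(t),\qquad
 \|\eta(t)\|_{X^2}\le KN(t)^{4d+4}.
\end{equation}
By Lemma \ref{lem:branchcrit} and Proposition \ref{prop:speed}, it suffices to check Assumption \ref{hyp:window} on $I=[\max(0,t-\delta),t]$, with the fixed parameters $N=N(t)$, $R=R(t)$ and $\eps=K^{-2}$.

Condition (i) follows from \eqref{bootstrap} and the choice of $E$. Condition (iii) holds because $\tau\le\delta$ and $R=N/K$. Condition (ii) is trivial for $t\le\delta$, as $\eta(0)=0$. For $t>\delta$, we argue by induction on the integer part of $t/\delta$. The claim at time $t-\delta$ and \eqref{growth} give
\[
 (1+\delta)^{d/2}\|\eta(t-\delta)\|_{X^2}
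 \le2^dK\,N(t-\delta)^{4d+4}\le N(t-\delta)^{4d+5}\le N(t),
\]
which is (ii).

\no{\bf2.} By \eqref{scales} and \eqref{claim}, we have for $t\le T'$
\[
 \int_0^t\|\nabla\eta(s)\|_{2,R(t)}\,ds
 \le2^dK\int_0^tN(s)\log N(s)\,ds\le\frac{2^dK}\mu N(t)=R(t).
\]
Lemma \ref{lem:energy}, applied on $[0,t]$ with the fixed scale $R(t)$, shows that \eqref{bootstrap} holds with $E/2$ in place of $E$. Since $e\in C([0,T^*);L^\infty)$, the function $(s,R)\mapsto\|e(s)\|_{1,R}$ is continuous. Hence \eqref{bootstrap} and \eqref{claim} hold on all of $[0,T]\cap[0,T^*)$. As $N(T)\le\exp\exp(CM^C)$, we conclude as in the proof of Theorem \ref{thm:sub}.
\end{proof}

\begin{Remark}\label{rem:exponent}
The following heuristic, which is not used in the proofs, explains the exponent. A bump of width $1/N$ is strongly nonlinear at amplitude $N^{4/(p-1)}$, where its energy is $N^{4-d+8/(p-1)}$. Waves of speed $N$ can collect an energy of order $N^d$ in unit time. The first quantity dominates the second exactly under \eqref{range}. Beyond this range, a count of the available energy no longer rules out such bumps at arbitrarily small scales.
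\end{Remark}

\section{Examples}\label{sect:examples}

\subsection{Plates and related fields}

\begin{Example}[Nonlinear plate equation]
Take $n=1$, $b=0$ and $F(z)=1+z^{p+1}/(p+1)$. Then \eqref{plate} has a unique global solution in $C^\infty(\R;C_b^\infty)$ for all data in $C_b^\infty$ in the following cases: $d\in\{1,2\}$ and $p\ge3$ odd; $d=3$ and $p\in\{3,5\}$; $d=4$ and $p=3$.
\end{Example}

\begin{Example}[Tension, compression and double wells]
For $\alpha,\beta\in\R$, consider
\[
 \partial_t^2u+\Delta^2u-\beta\Delta u+\alpha u+|u|^2u=0,
\]
with $u$ real or complex valued. Since $\Delta^2-\beta\Delta=(\Delta-\beta/2)^2-\beta^2/4$, this is \eqref{IVP} with $b=\beta/2$ and $n\in\{1,2\}$, and Assumption \ref{hyp:F} holds whatever the signs of $\alpha$ and $\beta$. The equation is thus globally well-posed for $d\le4$. The data may contain infinitely many fronts or vortices, in any arrangement with bounded derivatives.
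\end{Example}

\subsection{Quasi-periodic data}

The next statement needs no Diophantine condition, and the number $\nu$ of frequencies is arbitrary.

\begin{Proposition}
Let Assumption \ref{hyp:F} and \eqref{range} hold. Let $\Omega$ be any real $\nu\times d$ matrix, and let $U_0,U_1\in C^\infty(\T^\nu;\R^n)$. Then the solution of \eqref{IVP} with data $u_j(x)=U_j(\Omega x)$, $j=0,1$, is global, and $u(t,x)=U(t,\Omega x)$ for some $U\in C^\infty(\R\times\T^\nu;\R^n)$.
\end{Proposition}

\begin{proof}
For $y\in\T^\nu$, let $u^y$ be the global solution with data $U_j(y+\Omega\,\cdot)$. These data depend smoothly on $y$ in every $X^m$. The system \eqref{Duhamel} is polynomial in the algebra $X^m$, and its linearization is a Volterra equation, invertible on every bounded time interval. By the implicit function theorem, $u^y$ depends smoothly on $y$ in $C([-T,T];X^m)$ for all $T$ and $m$. The same holds for its time derivatives, by the equation. Hence $U(t,y):=u^y(t,0)$ is smooth. By uniqueness and translation invariance, $u^0(t,x)=u^{\Omega x}(t,0)=U(t,\Omega x)$.
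\end{proof}

\no In other words, the equation obtained from \eqref{IVP} by replacing $\nabla$ with $\Omega^{\rm T}\nabla_y$ has global smooth solutions on $\T^\nu$, although its energy controls derivatives in at most $d$ of the $\nu$ directions.

\end{document}
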